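\documentclass{article}

\usepackage{proof}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\some}[2]{\mathsf{some}\ #1\ #2}
\newcommand{\rn}[1]{\mbox{\textsc{#1}}}
\newcommand{\PTIME}{\textup{\textsc{PTime}}}
\newcommand{\CONP}{\textup{\textsc{co-NP}}}
\newcommand{\EXPTIME}{\textup{\textsc{ExpTime}}}
\renewcommand{\phi}{\varphi}

\title{Completing the Landscape of\\ Relational Syllogistic Logics}
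\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For each of the eight relational syllogistic languages of Kruckman and Moss, and for every non-empty set of verbs, we determine which kind of finite proof system is needed for completeness. One language has a purely syllogistic system, and one more acquires such a system when sentence formers are added. Two need proof by cases, whatever sentence formers are added. For the four with term complementation, proof by cases and \emph{reductio} are not enough, even with added formers on terms or first-order formers on terms and verbs; two rules with a fresh noun close the gap. The negative results use no complexity-theoretic assumption. We also show that a single verb already gives $\CONP$ completeness at the third level and $\EXPTIME$ completeness at the fourth.
\end{abstract}

\tableofcontents

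\section{Introduction}

Relational syllogistic logic deals with inferences like this one: all dogs are animals, so all who see all animals see all dogs. Writing $x\le y$ for the sentence $(\mathsf{all}\ x\ y)$, it is an instance of the last of the following rules:
\[
\infer[\rn{axiom}]{x\le x}{}\qquad
\infer[\rn{barbara}]{x\le z}{x\le y & y\le z}\qquad
\infer[\rn{anti}]{(r\ \mathsf{all}\ y)\le (r\ \mathsf{all}\ x)}{x\le y}
\]
These three rules are complete for the language $\LL_1$ in which they are written. Kruckman and Moss~\cite{KM} enlarge $\LL_1$ in three independent ways. Their completeness theorems for the larger languages call on further devices, such as new sentence formers, proof by cases, and infinite families of rules. This paper determines which devices are unavoidable.

\subsection{Syntax and semantics}

Fix an infinite set $\bP$ of \emph{nouns} and a non-empty set $\bR$ of \emph{verbs}. The terms and sentences of the largest language, $\LL_{5.5}$, are
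\[
p\mid (r\ \mathsf{all}\ x)\mid (r\ \mathsf{some}\ x)\mid \ov{x}
\qquad\mbox{and}\qquad x\le y\mid \some{x}{y},
\]
for $p\in\bP$, $r\in\bR$, and terms $x,y$. We abbreviate $(r\ \mathsf{all}\ x)$ to $A_rx$ and $(r\ \mathsf{some}\ x)$ to $E_rx$. A \emph{model} $\MM$ has a domain $M$, possibly empty, sets $\sem{p}\subseteq M$, and relations $\sem{r}\subseteq M\times M$. A point lies in $\sem{A_rx}$ if it is $\sem r$-related to every point of $\sem x$, and in $\sem{E_rx}$ if it is related to at least one. Also $\sem{\ov x}=M\setminus\sem x$. The sentence $x\le y$ is true if $\sem x\subseteq\sem y$, and $(\some xy)$ is true if $\sem x\cap\sem y\ne\emptyset$. A \emph{theory} is a set of sentences, and $\Gamma\models\phi$ has its usual meaning.

All eight languages have $A_r$ and $\le$. Figure~\ref{chart} shows what else they have. As in~\cite{KM}, Section~$n$ is devoted to $\LL_n$ and $\LL_{n.5}$.

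\begin{figure}[t]
\centering\small
\begin{tabular}{|c|c||c|c|}
\hline
language & added to $\LL_1$ & lowest level with a & complexity of\\
 & & complete system & consequence\\
\hline\hline
$\LL_1$ & & syllogistic & $\PTIME$\\
\hline
$\LL_2$ & $\mathsf{some}$ & syllogistic, in an extension & $\PTIME$\\
\hline
$\LL_3$ & $E_r$ & indirect & $\CONP$ complete\\
$\LL_{3.5}$ & $E_r$, $\mathsf{some}$ & indirect & $\CONP$ complete\\
\hline
$\LL_4$ & $\ov x$ & ecthetic & $\EXPTIME$ complete\\
$\LL_{4.5}$ & $\ov x$, $\mathsf{some}$ & ecthetic & $\EXPTIME$ complete\\
$\LL_5$ & $\ov x$, $E_r$ & ecthetic & $\EXPTIME$ complete\\
$\LL_{5.5}$ & $\ov x$, $E_r$, $\mathsf{some}$ & ecthetic & $\EXPTIME$ complete\\
\hline
\end{tabular}
\caption{The eight languages. Every entry holds for every non-empty $\bR$. The levels are defined in Section~\ref{sec-systems}.\label{chart}}
\end{figure}

\subsection{Related work}

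Kruckman and Moss~\cite{KM} give complete systems with proof by cases for $\LL_2$, $\LL_3$ and $\LL_{3.5}$, and a syllogistic system for an extension $\LL_2^+$ of $\LL_2$. That an extension can help in this way was discovered by Pratt-Hartmann~\cite{PH}. The following questions are left open in~\cite{KM}.
\begin{enumerate}[(a)]
\item $\LL_2$ has no complete syllogistic system if there are unboundedly many verbs. Is this so for a fixed finite $\bR$?
\item $\LL_3$ and $\LL_{3.5}$ have no \emph{boundedly} complete syllogistic system unless $\mathrm{P}=\mathrm{NP}$. Do they have a complete one?
\item $\LL_4$ and $\LL_{4.5}$ are axiomatized after adding sentence formers of all finite arities. Are there proof systems for $\LL_4$, $\LL_{4.5}$ and $\LL_5$ themselves?
\item What is the complexity of $\LL_4$ and $\LL_{4.5}$?
\end{enumerate}
With an unlimited supply of verbs, the answer to (d) can be read off from Meier and Schneider~\cite[Theorem~32]{MS}: satisfiability of a concept with respect to a TBox is $\EXPTIME$ complete in the description logic with only negation and one quantifier. Our contribution to (d) is the case of finitely many verbs, down to one.

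The closest negative results are those of Pratt-Hartmann and Moss~\cite{PHM}, for languages with complemented verbs and without nested terms. They show that $\mathcal R^*$ has no refutation-complete direct system unless $\mathrm{P}=\mathrm{NP}$, and that $\mathcal R^\dagger$ and $\mathcal R^{*\dagger}$ have no complete system even with \emph{reductio}. The result on $\mathcal R^{*\dagger}$ is carried over to $\LL_{5.5}$ in~\cite[Section~5]{KM}. These results concern the languages themselves, not their extensions.

Several of our tools are borrowed. The use of locally consistent but unsolvable constraints comes from work on Datalog and resolution width~\cite{KV,FV,AD}. Coding propositional letters by the shape of a Kripke frame is a familiar device~\cite{Halpern,CR}. Reasoning with a fresh term goes back to Aristotle's \emph{ecthesis}; see~\cite{Smith,Joray} for the classical syllogistic, and~\cite{Moss} for a relational system with individual variables.

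\subsection{Proof systems and extensions}\label{sec-systems}

Rules are written with variables for nouns, verbs, terms and sentences, as in~\cite{KM}. Each premise may come with finitely many assumptions, which the rule withdraws. So an instance of a rule has the form
\begin{equation}\label{instance}
\frac{\Delta_1\Rightarrow\psi_1\quad\cdots\quad\Delta_j\Rightarrow\psi_j}{\phi}
\end{equation}
and yields $\Gamma\vdash\phi$ once $\Gamma\cup\Delta_i\vdash\psi_i$ for all $i$. We omit $\Delta_i\Rightarrow$ when $\Delta_i$ is empty. A set $S$ of sentences \emph{respects} (\ref{instance}) if either $\phi\in S$, or there is an $i$ with $\Delta_i\subseteq S$ and $\psi_i\notin S$.

\begin{definition}
An \emph{indirect system} is a finite set of rules such that, for every model, the set of sentences true in that model respects all instances. It is \emph{syllogistic} if no rule withdraws assumptions. Its \emph{degree} is the largest number of sentences in an instance. An \emph{ecthetic system} is a finite set of rules with a sound provability relation, where a rule may require one of its nouns to be fresh.
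\end{definition}

The syllogistic systems in this sense are the sound syllogistic systems of~\cite{KM}. Indirect systems may also contain \emph{reductio ad absurdum} and any of the rules for proof by cases in~\cite{KM}. The next lemma shows that indirect systems are sound, and so ecthetic. It also drives all our negative results.

\begin{lemma}\label{respect}
Let $S$ respect all instances of the rules of an indirect system. If $\Gamma\subseteq S$ and $\Gamma\vdash\phi$, then $\phi\in S$.
\end{lemma}
\begin{proof}
Induct on derivations. If the last step is (\ref{instance}) and $\phi\notin S$, then for some $i$ we have $\Gamma\cup\Delta_i\subseteq S$ and $\psi_i\notin S$, against the induction hypothesis.
\end{proof}

A \emph{sentence former} $Q$ builds sentences $Q(x_1,\dots,x_k;r_1,\dots,r_l)$ from terms and verbs. The truth of such a sentence is a fixed property of the isomorphism type of $(M,\sem{x_1},\dots,\sem{x_k},\sem{r_1},\dots,\sem{r_l})$.

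\begin{definition}\label{def-ext}
An \emph{extension} of $\LL$ adds finitely many sentence formers to $\LL$ (possibly none), each of which either has $l=0$ or is first-order definable.
\end{definition}

When $l=0$ the meaning of $Q$ is unrestricted. This case covers every sentence former in~\cite{KM}, and also such formers as ``most $x$ are $y$''.

\subsection{Example: Constraints for the pigeonhole principle}\label{sec-php}

Let $V$ be a finite non-empty set of Boolean variables, with literals $p$ and $\ov p$ for $p\in V$. A \emph{constraint} is a triple $c=(\ell_1,\ell_2,\ell_3)$ of literals, not necessarily distinct. An assignment \emph{violates} $c$ if it makes all three true. It \emph{solves} a set $\CC$ of constraints if it violates none of them. Solvability is just $3$-SAT.

Sections~\ref{sec-three} and~\ref{sec-four} share one example. Take $h\ge3$, pigeons $0,\dots,h$, and holes $1,\dots,h$. Let $V_h$ have a variable $p_{i,X}$ for each pigeon $i$ and each set $X$ of holes. We regard a function $f$ from pigeons to holes as the assignment making $p_{i,X}$ true iff $f(i)\in X$. \emph{The letters $I$ and $J$ always denote sets of at most $h$ pigeons.} Let $\Sigma_J$ be the set of functions that are injective on $J$. Write $I(c)$ for the set of pigeons mentioned in a constraint $c$, and let $\CC_h$ consist of all $c$ that no member of $\Sigma_{I(c)}$ violates.

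\begin{lemma}\label{php}\leavevmode
\begin{enumerate}[(1)]
\item No assignment solves $\CC_h$.
\item If $I\subseteq J$, then $\Sigma_J\subseteq\Sigma_I$, and each member of $\Sigma_I$ agrees on $I$ with a member of $\Sigma_J$.
\item For every $J$, pigeon $i$ and hole $j$, some $f\in\Sigma_J$ has $f(i)=j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (2) and (3) hold because $|J|\le h$. For (1), take a solution and a pigeon $i$, and consider the family of all $X$ with $p_{i,X}$ true. It omits $\emptyset$, is closed under intersection, and contains one of each pair of complementary sets, since any failure would violate a member of $\CC_h$. So it contains a singleton. Two pigeons $i\ne i'$ get the same singleton $X$, and then $(p_{i,X},p_{i',X},p_{i',X})\in\CC_h$ is violated.
\end{proof}

\subsection{Results}

\begin{theorem}\label{main}
Let $\bR$ be any non-empty set of verbs, and let $\LL$ be one of the eight languages.
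\begin{enumerate}[(1)]
\item $\LL$ has a complete syllogistic system iff $\LL$ is $\LL_1$.
\item Some extension of $\LL$ has a complete syllogistic system iff $\LL$ is $\LL_1$ or $\LL_2$.
\item Some extension of $\LL$ has a complete indirect system iff $\LL$ itself has one, iff $\LL$ is one of $\LL_1$, $\LL_2$, $\LL_3$, $\LL_{3.5}$.
\item $\LL$ has a complete ecthetic system.
\item Deciding $\Gamma\models\phi$ for finite $\Gamma$ is in $\PTIME$ for $\LL_1$ and $\LL_2$, is $\CONP$ complete for $\LL_3$ and $\LL_{3.5}$, and is $\EXPTIME$ complete for the other four languages.
\end{enumerate}
\end{theorem}

The systems whose existence is asserted in (1)--(3), and the upper bounds in (5), are in~\cite{KM}. We prove the non-existence statements, the four remaining cases of (4), and the lower bounds with one verb. This answers (a)--(d). We also remove the hypothesis $\mathrm P\ne\mathrm{NP}$ from the result on $\mathcal R^*$ (Corollary~\ref{rstar}).

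The negative results use the finiteness of a system only to bound its degree. So they apply equally to infinite sets of rules of bounded degree.

In Sections~\ref{sec-two}--\ref{sec-four} we fix a verb $r$ and write $A$ and $E$ for $A_r$ and $E_r$. In the models built there, all verbs are interpreted as $r$ is, and nouns that are not mentioned are empty.

\section{$\LL_2$: One verb rules out syllogistic systems}\label{sec-two}

\begin{theorem}\label{thm-two}
$\LL_2$ has no complete syllogistic system.
\end{theorem}

As in~\cite[Section~2.2]{KM}, we exhibit a long argument of which no step can be left out. There, the steps are kept apart by different verbs. Here they are kept apart by depth of nesting.

\paragraph{The theories $\Gamma_n$} Using nouns $a,b,t_1,\dots,t_n$, let $\Gamma_n$ consist of $(\some bb)$, $t_n\le a$, and for $1\le i\le n$,
\[
t_i\le b,\qquad t_i\le A^{2i}b,\qquad \phi_i:\ A^{2i-1}t_i\le a.
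\]

\begin{lemma}\label{two-valid}
$\Gamma_n\models\some ab$.
\end{lemma}
\begin{proof}
Suppose that $a$ and $b$ are disjoint in a model of $\Gamma_n$. Then $t_n$ is empty. If $t_i$ is empty, then $\sem b\subseteq M=\sem{At_i}$. Even powers of $A$ are monotone, so $\sem{A^{2i-2}b}\subseteq\sem{A^{2i-1}t_i}\subseteq\sem a$. For $i>1$ this makes $t_{i-1}$ empty. For $i=1$ it makes $b$ empty, a contradiction.
\end{proof}

\paragraph{The models $\MM_i$} Order the positive integers by
\[
2\prec4\prec6\prec\cdots\prec5\prec3\prec1 .
\]
The map $m\mapsto m+1$ reverses this order. On this domain let $m\sem r m'$ iff $m\preceq m'+1$, and put $B_m=\{m':m'\preceq m\}$. If $\sem x$ has $\prec$-greatest element $m$, or if $\sem x=\emptyset$ and $m=0$, then
\begin{equation}\label{shift}
\sem{A^lx}=B_{m+l}\qquad(l\ge1).
\end{equation}
For $1\le i\le n$, define $\MM_i$ by
\[
\sem b=\{1,3,\dots,2i-1\},\qquad \sem a=B_{2i+1},\qquad
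\sem{t_j}=\begin{cases}\{2j+1\}&\mbox{if }j<i\\ \emptyset&\mbox{if }j\ge i.\end{cases}
\]
Here $\sem a$ is the complement of $\sem b$, so $(\some ab)$ fails. By (\ref{shift}), $\sem{A^{2j}b}=B_{2j+1}$, while $\sem{A^{2j-1}t_j}$ is $B_{4j}$ for $j<i$ and $B_{2j-1}$ for $j>i$. The last two sets are included in $\sem a$. Hence $\MM_i\models\Gamma_n\setminus\{\phi_i\}$.

\begin{lemma}\label{two-all}
If $\Gamma_n\models u\le v$, then $u\le v$ fails in at most two of the $\MM_i$.
\end{lemma}
\begin{proof}
By~\cite[Section~2.1]{KM}, there are terms $u=x_0,\dots,x_m=v$ such that each $x_j\le x_{j+1}$ comes from a member of $\Gamma_n$ by zero or more uses of (\rn{anti}). Give rank $1$ to the terms built on some $t_i$. Give a term built on $a$ or $b$ rank $0$ if it has an odd number of verb occurrences, and rank $2$ otherwise. Each $\le$-sentence of $\Gamma_n$ leads from rank $1$ to rank $2$. After an even number of uses of (\rn{anti}) it still does, and after an odd number it leads from rank $0$ to rank $1$. So $m\le2$, and $u\le v$ follows from at most two members of $\Gamma_n$.
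\end{proof}

\begin{lemma}\label{two-some}
If $\Gamma_n\models\some uv$, then $(\some uv)$ has the same truth value in all the $\MM_i$.
\end{lemma}
\begin{proof}
The one-point model with all nouns full and $r$ empty satisfies $\Gamma_n$. It shows that $u$ and $v$ each have an even number of verb occurrences. A second model of $\Gamma_n$ has domain $\mathbb N$, with $\sem a=\mathbb N$, $\sem b=\{0\}$, and $m\sem r m'$ iff $m=m'+1$. There $\sem{A^lb}=\{l\}$, and $A^{2l}p$ is empty for nouns $p\ne a,b$. So $u$ and $v$ are built on $a$ or $b$, and if both are built on $b$ they have equally many verb occurrences.

Now consider $\MM_i$. If neither term is the bare noun $b$, then both contain $2$. If both are $b$, then both contain $1$. Otherwise one is $b$ and the other denotes some $B_{2i+1+2l}\subseteq\sem a$, so they are disjoint. The case that applies does not depend on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
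Take a syllogistic system of degree at most $k\ge1$, and let $n=2k+1$. Let $S$ be the set of consequences of $\Gamma_n$ which fail in at most two of the $\MM_i$. Then $\Gamma_n\subseteq S$ and $(\some ab)\notin S$. Suppose that the premises of an instance lie in $S$. They hold together in some $\MM_i$, so the conclusion is a consequence of $\Gamma_n$ that is true in $\MM_i$. By Lemmas~\ref{two-all} and~\ref{two-some} it lies in $S$. Thus $\Gamma_n\nvdash\some ab$ by Lemma~\ref{respect}, and the system is incomplete by Lemma~\ref{two-valid}.
\end{proof}

\section{$\LL_3$ and $\LL_{3.5}$: Extra syntax cannot replace cases}\label{sec-three}

\subsection{$\CONP$ hardness with one verb}

Given a set $\CC$ of constraints, take nouns $a$ and $b$, nouns $u_\ell$ and $v_\ell$ for each literal $\ell$, and nouns $c_1,c_2,c_3$ for each $c=(\ell_1,\ell_2,\ell_3)\in\CC$. Let $\Theta_3(\CC)$ consist of all the sentences
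\begin{gather}
Au_p\le u_{\ov p},\qquad u_\ell\le Ev_\ell,\qquad v_{\ell_j}\le Ec_j,\label{three-a}\\
a\le Ac_1,\qquad Ec_1\le Ac_2,\qquad Ec_2\le Ac_3,\qquad \omega_c:\ Ec_3\le b.\label{three-b}
\end{gather}
The chain (\ref{three-b}) is from the reduction in~\cite[Section~3.1]{KM}, which builds on~\cite{MG} and uses new verbs for each chain. We need a single relation to serve all chains and all assignments at once.

\paragraph{The models $\NN_\sigma$} Let $M=\{0,1,2\}$ and $\sem r=(M\times\{1\})\cup\{(1,2)\}$. As operations on sets,
\[
AM=E\emptyset=\emptyset,\qquad A\emptyset=A\{1\}=E\{1\}=M,\qquad A\{2\}=E\{2\}=\{1\}.
\]
For an assignment $\sigma$, define $\NN_\sigma$ as follows. Let $\sem a=M$ and $\sem b=\{1\}$. If $\ell$ is true, let $\sem{u_\ell}=M$ and $\sem{v_\ell}=\{1\}$; otherwise let both be empty. Let $\sem{c_j}$ be $\emptyset$ if $\ell_j$ is false, $\{1\}$ if $\ell_1,\dots,\ell_j$ are all true, and $\{2\}$ otherwise.

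\begin{lemma}\label{three-lemma}\leavevmode
\begin{enumerate}[(1)]
\item $\NN_\sigma$ falsifies $a\le b$. It satisfies all of $\Theta_3(\CC)$ except those $\omega_c$ for which $\sigma$ violates $c$.
\item $\Theta_3(\CC)\models a\le b$ iff $\CC$ is unsolvable. Hence the consequence relation of $\LL_3$ is $\CONP$ hard.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sentences (\ref{three-a}) hold by inspection, and $a\le Ac_1$ holds because $\sem{c_1}\ne\{2\}$. Next, $\sem{Ac_{j+1}}=M$ unless $\sem{c_{j+1}}=\{2\}$. In that case $\sem{c_j}\ne\{1\}$, so $\sem{Ec_j}\subseteq\{1\}=\sem{Ac_{j+1}}$. Finally, $\omega_c$ fails just when $\sem{c_3}=\{1\}$.

(2) A solution gives a countermodel by (1). Conversely, take a model of $\Theta_3(\CC)$ in which $a\le b$ fails. Its domain is non-empty, so for each $p$ at least one of $u_p$, $u_{\ov p}$ is non-empty. Choose $\sigma$ so that $u_\ell$ is non-empty for every true $\ell$. If $\sigma$ violated $c\in\CC$, then each $c_j$ would be non-empty by (\ref{three-a}). Then $Ac_j\le Ec_j$ would hold, and (\ref{three-b}) would give $a\le b$.
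\end{proof}

\subsection{No complete syllogistic system in any extension}

The next theorem covers much more than the extensions of Definition~\ref{def-ext}. It allows arbitrary sentence formers of bounded arity, and new unary term formers as well.

\begin{theorem}\label{thm-three}
Let $\LL$ contain the sentences of $\LL_3$ without nested verbs. Suppose there is an $\alpha\ge1$ such that the truth value of each sentence of $\LL$ depends only on the domain, the verbs, and at most $\alpha$ nouns. Then $\LL$ has no complete syllogistic system.
\end{theorem}
\begin{proof}
Take a syllogistic system of degree at most $k\ge1$. Let $h=3\alpha k$ and $\CC=\CC_h$. The models $\NN_f$ share their domain and verbs, and each noun depends on the values of $f$ at no more than three pigeons. So for each sentence $\psi$ we may choose a set $I_\psi$ of at most $3\alpha$ pigeons such that the truth of $\psi$ in $\NN_f$ depends only on $f|I_\psi$. For $\omega_c$ we choose $I(c)$. Let
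\[
S=\{\psi:\NN_f\models\psi\mbox{ for all }f\in\Sigma_{I_\psi}\}.
\]
By Lemma~\ref{php}(2), the condition on $\psi$ is unchanged if $I_\psi$ is replaced by any $J\supseteq I_\psi$.

Given an instance of a rule, let $J$ be the union of the sets $I_\psi$ for its sentences; note that $|J|\le h$. If the premises lie in $S$, they hold in $\NN_f$ for all $f\in\Sigma_J$. So does the conclusion, which therefore lies in $S$. By Lemma~\ref{three-lemma}(1), $S$ includes $\Theta_3(\CC_h)$ and omits $a\le b$. Hence $\Theta_3(\CC_h)\nvdash a\le b$. But $\Theta_3(\CC_h)\models a\le b$, by Lemmas~\ref{php}(1) and~\ref{three-lemma}(2).
\end{proof}

In~\cite{PHM}, a system is called \emph{refutation-complete} if it derives an absurdity $(\some x{\ov x})$ from every unsatisfiable theory.

\begin{corollary}\label{rstar}
The language $\mathcal R^*$ of~\cite{PHM} has no sound and refutation-complete direct syllogistic system.
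\end{corollary}
\begin{proof}
$\mathcal R^*$ meets the hypotheses of Theorem~\ref{thm-three} and contains $(\some a{\ov b})$. The set $S$ above includes the unsatisfiable theory $\Theta_3(\CC_h)\cup\{\some a{\ov b}\}$, and each member of $S$ has a model.
\end{proof}

\section{$\LL_4$ and $\LL_{4.5}$: Cases and extra syntax are not enough}\label{sec-four}

It helps to use modal notation. Write $m\to m'$ when $m\sem rm'$ \emph{fails}, and put
\[
\Diamond x=\ov{Ax},\qquad \Box x=A\ov x.
\]
These are the usual modalities for $\to$. We specify a model by giving the directed graph $\to$ and the nouns. A \emph{word} is a string of $\Diamond$'s and $\Box$'s, with positions numbered from $0$.

\subsection{Simulating conjunction with one verb}

Fix a finite non-empty set $V\subseteq\bP$ of variables, so that literals are terms, and an integer $D\ge1$. Let $n=D+2|V|+3$, and let $\pi$ be a bijection from the literals to $\{D+1,\dots,n-3\}$. Let $W_\ell$ be the word of length $n$ with $\Box$ in positions $1$ and $\pi(\ell)$, and $\Diamond$ elsewhere. Write $\hat\ell$ for $\Diamond^n\ell$. For a set $\CC$ of constraints, let $\Theta_4(\CC)$ consist of the sentences
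\[
\hat\ell\le\Box^n\ell,\qquad \hat\ell\le W_\ell\,\ell,\qquad
\omega_c:\ \hat\ell_3\le\ov{W_{\ell_1}\ell_2},
\]
for all literals $\ell$ and all $c=(\ell_1,\ell_2,\ell_3)\in\CC$. Call a point \emph{tall} if a directed path of length $n$ starts from it. Paths may repeat points.

\begin{lemma}\label{tall}
Let $m$ be a tall point in a model of $\Theta_4(\CC)$. The literals $\ell$ with $m\in\sem{\hat\ell}$ are the true literals of an assignment which solves $\CC$.
\end{lemma}
\begin{proof}
Being tall, $m$ satisfies $\Diamond^np$ or $\Diamond^n\ov p$, and by $\hat p\le\Box^np$ it does not satisfy both. So we have an assignment. Induction on a word $w$ shows that $\sem{wx}\cap\sem{\Box^{|w|}y}\subseteq\sem{wy}$. If the assignment violated $c\in\CC$, then $m$ would satisfy $W_{\ell_1}\ell_1$ and $\Box^n\ell_2$, hence $W_{\ell_1}\ell_2$. It would also satisfy $\hat\ell_3$, contradicting $\omega_c$.
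\end{proof}

\paragraph{Combs and blockers} The \emph{comb} $C_\ell$ has a \emph{spine} $s_1\to\dots\to s_n$, where $s_j$ has \emph{level} $j$. For each literal $\kappa\ne\ell$ it also has a \emph{tooth}: a path which branches off at $s_{\pi(\kappa)}$ and has one new point at each of the levels $\pi(\kappa)+1,\dots,n-1$. A \emph{blocker} is a path with one point at each of the levels $1,\dots,n-2$.

Let $F$ be a rooted tree, with edges directed away from the root, carrying an assignment $\sigma_m$ at each point $m$. Form a larger tree $F^*$ by attaching to each $m\in F$ a new blocker, and a new copy of $C_\ell$ for every $\ell$ true under $\sigma_m$. Each is attached by an edge from $m$ to its point of level $1$. The tall points of $F^*$ are exactly the points of $F$. Let $p\in V$ hold at $v$ iff there is a path of length exactly $n$ to $v$ from some $m\in F$ such that $\sigma_m$ makes $p$ true.

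\begin{lemma}[Truth Lemma]\label{comb-truth}
Let $m\in F$. In $F^*$, each of $\hat\ell$ and $\Box^n\ell$ holds at $m$ iff $\sigma_m$ makes $\ell$ true, and $W_\ell\,\kappa$ holds at $m$ iff $\sigma_m$ makes both $\ell$ and $\kappa$ true. Consequently $F^*$ satisfies all of $\Theta_4(\CC)$ except those $\omega_c$ for which some $\sigma_m$ violates $c$.
\end{lemma}
\begin{proof}
In a tree, at most one path of length $n$ ends at a given point. So the points $n$ steps from $m$ satisfy exactly the literals true under $\sigma_m$. This settles $\hat\ell$ and $\Box^n\ell$.

Let $w_j$ be $W_\ell$ with its first $j$ letters removed. Along a path without branches both modalities simply move one step, and at its last point every term $\Diamond x$ fails. Since $W_\ell$ has $\Diamond$ in positions $n-2$ and $n-1$, the first point of a blocker satisfies neither $w_1\kappa$ nor $w_2\kappa$, and a tooth point of level $j$ does not satisfy $w_j\kappa$.

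As $w_1=\Box w_2$ and every point of $F$ has a blocker, no point of $F$ satisfies $w_1\kappa$. Thus $W_\ell\,\kappa=\Diamond w_1\kappa$ holds at $m$ iff $w_1\kappa$ holds at $s_1$ in one of the combs of $m$. By the observation on teeth, this happens iff $s_n$ satisfies $\kappa$ and no tooth branches off at $s_1$ or $s_{\pi(\ell)}$, the two places where a $\Box$ is read. The only comb without such a tooth is $C_\ell$.

The last assertion follows, since the terms $\hat\ell$ hold only at tall points.
\end{proof}

\subsection{$\EXPTIME$ hardness with one verb}

\begin{theorem}\label{thm-exp}
The consequence relation of $\LL_4$ is $\EXPTIME$ hard.
\end{theorem}
\begin{proof}
It is $\EXPTIME$ hard to decide whether a formula $\theta$, built with $\neg$, $\wedge$ and a single $\Diamond$, holds at every point of some non-empty Kripke model (Spaan~\cite{Spaan}; see also~\cite[proof of Theorem~3.18]{Tobies}). Let $V$ have a variable $q_\psi$ for each subformula $\psi$ of $\theta$, and let $D=1$. Choose $\CC$ to say that $q_\theta$ is true, that $q_{\neg\psi}$ is the negation of $q_\psi$, and that $q_{\psi\wedge\chi}$ is the conjunction of $q_\psi$ and $q_\chi$. Let $\Gamma$ be $\Theta_4(\CC)$ together with
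\[
\hat q_{\Diamond\psi}\le\Diamond\hat q_\psi,\qquad \Diamond\hat q_\psi\le\hat q_{\Diamond\psi}
\]
for each subformula $\Diamond\psi$. Let $\phi$ be $\hat q_\theta\le\ov{\hat q_\theta}$. These can be written down in polynomial time.

Suppose that $\theta$ holds throughout a non-empty Kripke model. Unravel it from some point to a tree $F$, and let $\sigma_m$ record the subformulas true at $m$. By Lemma~\ref{comb-truth}, $\hat q_\psi$ holds in $F^*$ at just those points of $F$ where $\psi$ is true. So $F^*$ satisfies $\Gamma$ but not $\phi$.

Conversely, take a model of $\Gamma$ in which $\phi$ fails. Its tall points form a non-empty Kripke model, with the relation $\to$ and with each letter $P$ interpreted by $\hat q_P$. By induction, $\psi$ is true in this Kripke model at exactly the points of $\sem{\hat q_\psi}$. The Boolean steps use Lemma~\ref{tall}. The modal step uses the displayed sentences and the fact that all points of $\sem{\hat q_\psi}$ are tall. By Lemma~\ref{tall} again, $\theta$ is true everywhere.
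\end{proof}

\subsection{No complete indirect system in any extension}

\begin{theorem}\label{thm-four}
Let $\LL$ be an extension of $\LL_4$, $\LL_{4.5}$, $\LL_5$ or $\LL_{5.5}$. For every indirect system for $\LL$, there are a finite $\Gamma$ and a $\phi$ in $\LL_4$, using one verb, with $\Gamma\models\phi$ and $\Gamma\nvdash\phi$.
\end{theorem}

The set $S$ in Theorem~\ref{thm-three} looked locally like the theory of a \emph{class} of models. To respect proof by cases it must look locally like the theory of \emph{one} model. The main task is to show that a term, however deeply nested, can learn very little from the combs.

\paragraph{The trees $T_\sigma$} Let $T_\sigma$ be $F^*$, where $F$ is a single point carrying $\sigma$. This point is the \emph{root}, and has level $0$. The \emph{crown} of $T_\sigma$ consists of the points of level at most $D$. It contains no tooth points, so it is a star with $|V|+1$ arms. One arm begins the blocker, and for each $p\in V$ one arm begins $C_p$ or $C_{\ov p}$. We identify the crowns of all the $T_\sigma$ accordingly.

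A \emph{modal term} is an expression $w\beta$, where $w$ is a word and $\beta$ is a literal or one of the auxiliary constants $\top,\bot$. In the latter case it is \emph{closed}. Up to equivalence, modal terms are closed under $A$ and complement, and so are closed modal terms. Whether a point satisfies a modal term depends only on what is reachable from that point.

\begin{lemma}\label{exception}
Let $t=w\beta$ be a modal term, let $1\le j\le D$, and fix the value of the variable in $\beta$, if there is one. In the trees $T_\sigma$, the truth value of $t$ at the point $s_j$ of $C_\ell$ then depends only on $\ell$. It is the same for all $\ell$ with at most one exception.
\end{lemma}
\begin{proof}
We have fixed the value of $\beta$ at $s_n$, and $\beta$ has a constant value at all lower levels. This gives the first assertion. Put $e=n-1-j$. Every point of a comb of level less than $n-1$ has a successor. So if $|w|<e$, then $t$ has at $s_j$ the constant value just mentioned.

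Otherwise write $t=w't'$ with $|w'|=e$. The points $e$ steps from $s_j$ are $s_{n-1}$ and the tips of the teeth. The term $t'$ has one value at $s_{n-1}$ and one value at all tips, and neither depends on $\ell$. If the two agree, then $t$ has that value at $s_j$.

Suppose that $t'$ holds at $s_{n-1}$ and fails at the tips. Then $t$ holds at $s_j$ iff no $\Box$ of $w'$ is read at a spine point where a tooth branches off. This says that $Z\subseteq\{\ell\}$, where $Z$ is the set of literals $\kappa$ such that $w'$ has $\Box$ in position $\pi(\kappa)-j$. It holds for all $\ell$ if $Z=\emptyset$, and for at most one $\ell$ otherwise. In the remaining case, apply this argument to the complement of $t$.
\end{proof}

\begin{lemma}\label{crown}
For each modal term $t$ there is a set of at most $g=2D+3$ variables whose values under $\sigma$ determine which points of the crown of $T_\sigma$ satisfy $t$. If $t$ is closed, one variable determines whether the root satisfies $t$.
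\end{lemma}
\begin{proof}
Write $t=w\beta$, and fix the value of the variable in $\beta$, if any. On the blocker, $t$ does not depend on $\sigma$. By Lemma~\ref{exception}, the values of $t$ at a level $j\in\{1,\dots,D\}$ are determined by one variable, that of the exceptional literal. At the root, the value of $t$ is constant if $w$ is empty. Otherwise $t$ is $\Diamond t'$ or $\Box t'$, and its value is determined by the values of $t'$ at level $1$, hence by one variable. So we need $D+1$ variables for each of the two values of the variable in $\beta$, and that variable itself.
\end{proof}

\paragraph{The models $\MM_J$} Now take $V=V_h$, with $h\ge g$. For a modal term $t$, let $I(t)$ be the set of pigeons mentioned by the variables in Lemma~\ref{crown}. Note that the bound $|I(t)|\le g$ does not depend on $h$.

Let $T_\sigma^-$ be $T_\sigma$ with the root deleted and the nouns otherwise unchanged. Let $\MM_J$ be the disjoint union, as a graph, of countably infinitely many copies of each of the following:
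\[
T_f\ \mbox{ for }f\in\Sigma_J,\qquad\qquad T_\sigma^-\ \mbox{ for every assignment }\sigma.
\]
A point of $T_f$ other than the root satisfies the same modal terms as its counterpart in $T_f^-$.

\begin{lemma}\label{noE}
For each term $t$ of $\LL_{5.5}$ there are a modal term $t^\circ$ and a set $I'(t)$ of at most $g$ pigeons such that $\sem t=\sem{t^\circ}$ in $\MM_J$ for all $J\supseteq I'(t)$.
\end{lemma}
\begin{proof}
By our conventions we may replace all verbs by $r$, and nouns outside $V$ by $\bot$. If $E$ does not occur in $t$, we are done.

Let $x$ be a modal term. If $x$ holds somewhere in $\MM_J$, then it holds in infinitely many components. Points in different components are $\sem r$-related. So $Ex$ is equivalent in $\MM_J$ to $\top$ or to $\bot$, according to whether $x$ holds somewhere. Whether $x$ holds at some point other than the root of a $T_f$ is independent of $J$. Whether it holds at some root is the same for all $J\supseteq I(x)$, by Lemma~\ref{php}(2). If $x$ is closed, it is the same for all $J$ whatever, by Lemmas~\ref{crown} and~\ref{php}(3).

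All term formers are unary, so $t$ has a unique innermost subterm of the form $Ex$. Rewrite $x$ as a modal term, put $I'(t)=I(x)$, and replace $Ex$ by the appropriate constant. The argument of the next $E$, if any, is now equivalent to a closed modal term. So it can be eliminated with no further condition on $J$. Continue outwards.
\end{proof}

\paragraph{The choice of parameters} Let $\LL$ be as in Theorem~\ref{thm-four}, and let the given system have degree at most $k\ge1$. Let $\alpha$ bound the number of term arguments of the sentence formers of $\LL$, including $\le$ and $\mathsf{some}$.

We use Gaifman's theorem~\cite{Gaifman}. It says that each first-order sentence in a relational signature is equivalent to a Boolean combination of \emph{basic local sentences}. Such a sentence asserts that there are $e\ge1$ points, pairwise more than $2\rho$ apart, each satisfying a given formula evaluated in its own neighborhood of radius $\rho$. In the definition of each former with verb arguments, replace the verbs by the negation of $\to$, and apply the theorem. Distance is then measured in the graph $\to$, ignoring directions. Let $d\ge1$ bound all the radii that occur, and put
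\[
D=2d,\qquad g=2D+3,\qquad h=2\alpha gk+3.
\]

\begin{lemma}\label{support}
For each sentence $\psi$ of $\LL$ there is a set $I_\psi$ of at most $2\alpha g$ pigeons such that $\psi$ has the same truth value in all $\MM_J$ with $J\supseteq I_\psi$.
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_m$ be the term arguments of $\psi$, and let $I_\psi$ be the union of the sets $I'(t_i)$ and $I(t_i^\circ)$. Let $J\supseteq I_\psi$. Color each point of $\MM_J$ by the set of those $t_i$ which it satisfies; by Lemma~\ref{noE} we may use $t_i^\circ$ instead.

We claim that the set of isomorphism types of pointed, colored neighborhoods of radius $d$ is independent of $J$. The graphs $T_\sigma^-$ are common to all $\MM_J$. A point of $T_f$ of level greater than $d$ has the same neighborhood as its counterpart in $T_f^-$. Any other point of $T_f$ has its neighborhood inside the crown. The colored crown depends only on $f|I_\psi$, and by Lemma~\ref{php}(2) the set of these restrictions is independent of $J$. This proves the claim.

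Every colored component occurs infinitely often. So a basic local sentence of radius at most $d$ holds iff some single point has a suitable neighborhood, and the claim settles the formers with verb arguments. The claim also shows that the same colors occur for all $J$. Each of them occurs on a countably infinite set. So the structures $(M_J,\sem{t_1},\dots,\sem{t_m})$ are isomorphic, which settles the formers without verb arguments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-four}]
Let $S$ be the set of sentences $\psi$ that are true in the $\MM_J$ with $J\supseteq I_\psi$. Given an instance of a rule, let $J$ be the union of the sets $I_\psi$ for its sentences. Then $|J|\le h$, and on these sentences $S$ agrees with the theory of $\MM_J$. So $S$ respects the instance.

Let $\Gamma=\Theta_4(\CC_h)$. The sentences of $\Gamma$ can be checked one component at a time, and they hold in each $T_\sigma^-$, which has no tall points. By Lemma~\ref{comb-truth}, $\omega_c$ holds in $\MM_J$ whenever $J\supseteq I(c)$, and in particular for $J=I_{\omega_c}\cup I(c)$. The other members of $\Gamma$ hold in every $\MM_J$. Thus $\Gamma\subseteq S$.

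Let $p$ be $p_{0,\{1,\dots,h\}}$, which every $f$ makes true, and let $\phi$ be $\hat p\le\ov{\hat p}$. This fails in every $\MM_J$, so $\Gamma\nvdash\phi$ by Lemma~\ref{respect}. But by Lemmas~\ref{php}(1) and~\ref{tall}, a model of $\Gamma$ has no tall points. Hence $\Gamma\models\phi$.
\end{proof}

In particular, the calculus of~\cite[Section~4.2]{KM} must use its sentence formers of unbounded arity, even to derive consequences within $\LL_4$.

\section{$\LL_5$ and $\LL_{5.5}$: Fresh nouns suffice}\label{sec-five}

\subsection{Completeness for the four languages with complementation}

Let $\LL$ be any of $\LL_4$, $\LL_{4.5}$, $\LL_5$, $\LL_{5.5}$. Write $N_rx$ for $\ov{E_rx}$. The system $\vdash$ for $\LL$ consists of (\rn{axiom}), (\rn{barbara}), and those rules of Figure~\ref{rules} which can be written in $\LL$. For $\LL_4$ it has no proof by cases at all.

\begin{figure}[ht]
\begin{gather*}
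\infer[\rn{contra}]{y\le\ov x}{x\le\ov y}\qquad
\infer[\rn{dn}]{\ov{\ov x}\le x}{}\qquad
\infer[\rn{anti}]{Oy\le Ox}{x\le y}\qquad
\infer[\rn{vac}]{y\le Ox}{x\le\ov x}\\[8pt]
\infer[\rn{ecthesis}]{x\le\ov y}{p\le x,\ p\le y\ \Rightarrow\ p\le\ov p}\qquad
\infer[\rn{efq}]{\phi}{\some xy & x\le\ov y}\\[8pt]
\infer[\rn{union}]{\phi}{z\le Ox &\quad z\le Oy &\quad x\le p,\ y\le p,\ z\le Op\ \Rightarrow\ \phi}\\[8pt]
\infer[\rn{cases}]{\phi}{x\le\ov y\Rightarrow\phi &\quad \some xy\Rightarrow\phi}\\[8pt]
\infer[\rn{cases}']{\phi}{x\le\ov y\Rightarrow\phi &\quad A_rx\le E_ry\Rightarrow\phi}
\end{gather*}
\caption{Here $O$ is $A_r$ or $N_r$, the same throughout a rule. The noun $p$ must be fresh: it may not occur in $x$, $y$, $z$, $\phi$, or in any assumption that remains open.\label{rules}}
\end{figure}

\begin{lemma}[Soundness]
If $\Gamma\vdash\phi$, then $\Gamma\models\phi$.
\end{lemma}
\begin{proof}
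Induct on derivations. For (\rn{ecthesis}), reinterpret $p$ as $\sem x\cap\sem y$. For (\rn{union}), reinterpret $p$ as $\sem x\cup\sem y$, so that $\sem{Op}=\sem{Ox}\cap\sem{Oy}$. By freshness, this affects neither the open assumptions nor the conclusion. For ($\rn{cases}'$), if $x$ and $y$ share a point then $A_rx\le E_ry$ holds. The other rules are immediate.
\end{proof}

\begin{theorem}[Completeness]\label{thm-five}
If $\Gamma\models\phi$, then $\Gamma\vdash\phi$.
\end{theorem}

By compactness of first-order logic it is enough to treat finite $\Gamma$. So let $\Gamma$ be finite, with $\Gamma\nvdash\phi$. Let $\TT$ be the set of subterms of $\Gamma\cup\{\phi\}$. Using the rules for cases finitely often, we obtain a finite $\Gamma^*\supseteq\Gamma$ with $\Gamma^*\nvdash\phi$ such that, for all $x,y\in\TT$ and all verbs $r$ occurring in $\TT$:
\begin{enumerate}[(i)]
\item if $\LL$ has $\mathsf{some}$, then $\Gamma^*$ contains $x\le\ov y$ or $(\some xy)$;
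\item if $\LL$ has $E_r$, then $\Gamma^*$ contains $x\le\ov y$ or $A_rx\le E_ry$.
\end{enumerate}

From now on $\Delta$ ranges over finite theories that include $\Gamma^*$. Call a finite set $X$ of terms \emph{void} if, for all $\Delta$ and all terms $z$,
\[
\Delta\vdash z\le x\mbox{ for all }x\in X\qquad\mbox{implies}\qquad\Delta\vdash z\le\ov z.
\]
Finite supersets of void sets are void. Void sets play the part of the sentences $[x_1,\dots,x_n]$ of~\cite[Section~4.2]{KM}, and parts (2) and (3) below correspond to the rules (\rn{res}) and (\rn{rel}) there.

\begin{lemma}\label{void}\leavevmode
\begin{enumerate}[(1)]
\item $\{x,y\}$ is void iff $\Gamma^*\vdash x\le\ov y$, and $\{x,\ov y\}$ is void iff $\Gamma^*\vdash x\le y$.
\item If $X\cup\{x\}$ and $X\cup\{\ov x\}$ are void, then so is $X$.
\item Let $\{x,\ov{y_1},\dots,\ov{y_m}\}$ be void, where $m\ge0$. Then $\{\ov{A_rx},A_ry_1,\dots,A_ry_m\}$ is void. If $\LL$ has $E_r$, so is $\{E_rx,N_ry_1,\dots,N_ry_m\}$.
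\end{enumerate}
\end{lemma}
\begin{proof}
We begin with three observations.

(a) From $z\le y$ and $z\le\ov y$ we can derive $z\le\ov z$, by (\rn{contra}) and (\rn{barbara}).

(b) From $y\le u$ we can derive $\ov u\le\ov y$. Indeed, (\rn{contra}) turns $\ov u\le\ov u$ into $u\le\ov{\ov u}$. This gives $y\le\ov{\ov u}$, and we use (\rn{contra}) again.

(c) If $X\cup\{x\}$ is void and $\Delta\vdash z\le y$ for all $y\in X$, then $\Delta\vdash x\le\ov z$. For if $p$ is fresh, then $\Delta\cup\{p\le x,p\le z\}$ proves $p\le y$ for all $y\in X\cup\{x\}$. So it proves $p\le\ov p$, and (\rn{ecthesis}) applies.

In (1), the implications from right to left follow from (a). The converses follow from (c), taking $z=y$ or $z=\ov y$, and (\rn{dn}).

For (2), suppose that $\Delta\vdash z\le y$ for all $y\in X$. By (c) and (\rn{contra}), $\Delta\vdash z\le\ov x$. Since $X\cup\{\ov x\}$ is void, $\Delta\vdash z\le\ov z$.

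For (3), suppose that $\Delta\vdash z\le Oy_i$ for all $i$. By (a), it is enough to show that $\Delta\vdash z\le Ox$. If $m=0$, use (1) and (\rn{vac}). Otherwise let $u_1=y_1$ and $\Delta_1=\Delta$. For $2\le i\le m$, take a noun $u_i$ occurring nowhere so far, and put
\[
\Delta_i=\Delta_{i-1}\cup\{u_{i-1}\le u_i,\ y_i\le u_i,\ z\le Ou_i\}.
\]
By (b), $\Delta_m\vdash\ov{u_m}\le\ov{y_i}$ for all $i$. By (c) and (\rn{dn}), $\Delta_m\vdash x\le u_m$. So $\Delta_m\vdash z\le Ox$, by (\rn{anti}) and (\rn{barbara}). Now $m-1$ uses of (\rn{union}) give $\Delta\vdash z\le Ox$.
\end{proof}

\paragraph{The canonical model} For $\tau\subseteq\TT$, let $\tau^+=\tau\cup\{\ov t:t\in\TT\setminus\tau\}$. Call $\tau$ a \emph{type} if $\tau^+$ is not void. If $X$ is not void, then by Lemma~\ref{void}(2) there is a type $\tau$ such that $X\cup\tau^+$ is not void. We call it a type \emph{for} $X$. As $\{t,\ov t\}$ is void, this $\tau$ contains every $t\in\TT$ with $t\in X$, and no $t$ with $\ov t\in X$.

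Say that $r$ is \emph{required} from a type $\tau$ to a type $\tau'$ if $A_rx\in\tau$ for some $x\in\tau'$. Say that it is \emph{forbidden} if $E_ry\in\TT\setminus\tau$ for some $y\in\tau'$. It cannot be both. For by (ii) and Lemma~\ref{void}(1), either $\{x,y\}\subseteq\tau'$ or $\{A_rx,\ov{E_ry}\}\subseteq\tau^+$ would then be void.

We take two copies of each type, a standard device for modalities over a relation and its complement~\cite{GPT}. The points of $\MM$ are the pairs $(\tau,i)$ with $\tau$ a type and $i\in\{0,1\}$. Put $(\tau,i)\in\sem p$ iff $p\in\tau$. Put $(\tau,i)\sem r(\tau',j)$ iff either $r$ is required from $\tau$ to $\tau'$, or else $j=1$ and $r$ is not forbidden.

\begin{lemma}[Truth Lemma]
For $t\in\TT$, we have $(\tau,i)\in\sem t$ iff $t\in\tau$.
\end{lemma}
\begin{proof}
Induct on $t$. Nouns are immediate. If $\ov x\in\TT$, then $\tau$ contains exactly one of $x$ and $\ov x$, because $\{x,\ov x\}$ and $\{\ov x,\ov{\ov x}\}$ are void.

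Let $t=A_rx$. If $t\in\tau$, then $r$ is required from $\tau$ to every type containing $x$. If $t\notin\tau$, list the $y_j$ with $A_ry_j\in\tau$. By Lemma~\ref{void}(3), $\{x,\ov{y_1},\dots,\ov{y_m}\}$ is not void. Let $\tau'$ be a type for it. Then $r$ is not required from $\tau$ to $\tau'$, so $(\tau',0)$ is a point of $\sem x$ to which $(\tau,i)$ is not related.

Let $t=E_rx$. If $t\notin\tau$, then $r$ is forbidden, and hence not required, from $\tau$ to every type containing $x$. If $t\in\tau$, list the $y_j$ with $E_ry_j\in\TT\setminus\tau$. By Lemma~\ref{void}(3) there is again a type $\tau'$ for $\{x,\ov{y_1},\dots,\ov{y_m}\}$. Now $r$ is not forbidden from $\tau$ to $\tau'$, so $(\tau,i)$ is related to $(\tau',1)\in\sem x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-five}]
If $x\le y$ is in $\Gamma$, then $\{x,\ov y\}$ is void, so every type containing $x$ contains $y$. If $(\some xy)$ is in $\Gamma$, then $\{x,y\}$ is not void, since otherwise (\rn{efq}) would give $\Gamma^*\vdash\phi$. So some type contains $x$ and $y$. Thus $\MM\models\Gamma$.

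If $\phi$ is $x\le y$, then $\{x,\ov y\}$ is not void, and a type for it contains $x$ but not $y$. If $\phi$ is $(\some xy)$, then $\Gamma^*$ contains $x\le\ov y$ by (i), so no type contains both $x$ and $y$. Either way, $\MM\not\models\phi$.
\end{proof}

\subsection{The classification, and an open problem}

\begin{proof}[Proof of Theorem~\ref{main}]
From~\cite{KM} we have complete syllogistic systems for $\LL_1$ and for the extension $\LL_2^+$ of $\LL_2$ (Sections~1.4 and~2.5 there), complete indirect systems for $\LL_2$, $\LL_{3.5}$ and $\LL_3$ (Sections~2.3, 3.2 and~3.3), and the upper bounds in (5) (Sections~2.5, 3.2 and~5). Theorem~\ref{thm-four} now gives (3). Adding Theorem~\ref{thm-three} gives (2), and adding Theorem~\ref{thm-two} gives (1). Part (4) follows from (3) and Theorem~\ref{thm-five}. The lower bounds in (5) are Lemma~\ref{three-lemma} and Theorem~\ref{thm-exp}.
\end{proof}

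Theorem~\ref{thm-three} puts no definability condition on the added sentence formers. Theorem~\ref{thm-four} puts none on formers whose arguments are terms, but it asks that formers with verb arguments be first-order. We do not know whether this condition can be dropped when there is only one verb.

\end{document}
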